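\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\biboptions{numbers,sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cD}{\mathcal D}

\begin{document}
\begin{frontmatter}

\title{Truncations and Free Extensions of Entropic Matroids Are Entropic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matroid is entropic if it is represented by an almost-affine code over some finite alphabet. We prove that the class of entropic matroids is closed under free extension, free coextension, truncation, and elongation. These closure properties were known for multilinear matroids and for almost entropic matroids. We show that every sufficiently high Cartesian power of an arbitrary almost-affine code accepts a new coordinate in general position, with a threshold that depends only on the matroid. The proof rests on a combinatorial theorem: for every clutter there is a square array of labels that becomes triangular when restricted to any member of the clutter. As applications, a loopless matroid is entropic if and only if its bases are the minimal qualified sets of an ideal secret-sharing scheme, and every high direct power of a Latin hypercube has many mutually orthogonal mates.
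\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

To place a new element freely in a linearly represented matroid, one enlarges the field and picks a vector outside finitely many hyperplanes. Contracting that element gives the truncation, and the dual operations give the free coextension and the elongation. A representation by random variables has no ambient space from which a generic vector could be picked. For an integer $q\ge2$, a matroid $M=(E,r)$ is \emph{$q$-entropic} if there are random variables $(X_e)_{e\in E}$ on a $q$-element alphabet with $H(X_A)=r(A)\log q$ for all $A\subseteq E$. It is \emph{entropic} if it is $q$-entropic for some $q$. We ask whether this class is closed under the four generic operations.

Entropic matroids are the secret-sharing matroids of Brickell and Davenport~\cite{BD}, the matroids of the almost-affine codes of Simonis and Ashikhmin~\cite{SA}, and the partition representable matroids of Mat\'u\v{s}~\cite{Matus99}. They are closed under minors~\cite{AS,SA}, and recognizing them is undecidable~\cite{KY}. They contain the multilinear matroids. They form a proper subclass of the almost entropic matroids, whose rank functions are limits of entropy functions: the direct sum of the Fano and non-Fano matroids is almost entropic but not entropic~\cite{Matus99}.

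The closest earlier work is Mat\'u\v{s}'s study of classes closed under principal extensions~\cite{Matus18}. It covers the multilinear, the algebraic, and the almost entropic matroids. The entropic class is not covered. Generic choice is unavailable for a nonlinear code, and asymptotic coding arguments leave an error term, which an exact representation cannot have. To our knowledge, none of the four closure properties was known for entropic matroids.

The difficulty is already visible for a Latin square, viewed as a code representing $U_{2,3}$. A free extension of this code is an orthogonal mate, which need not exist. Products are known to help for Latin squares. Donovan, Grannell, and Yaz{\i}c{\i} enlarge the direct product of two orthogonal pairs, using an auxiliary family of orthogonal squares~\cite{DGY}, and Boyadzhiyska, Das, and Szab\'o construct many mates of a product from mates of its factors~\cite{BDS}. Potapov embeds arbitrary codes in MDS codes~\cite{Potapov}. These results concern uniform matroids, which are linear over all large fields. For a general entropic matroid, the given code may be the only representation available.

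We show that the given code always suffices.

\begin{theorem}[Generic closure]\label{thm:main}
For every finite matroid $M$ there is an integer $t_0$ with the following property. If $M$ is $q$-entropic and $t\ge t_0$, then the free extension, the free coextension, the truncation, and the elongation of $M$ are $q^t$-entropic. In particular, the class of entropic matroids is closed under these four operations.
\end{theorem}

The proof uses one local property of almost-affine codes. Once the symbols on a hyperplane are fixed, every coordinate outside the hyperplane is a bijective function of any other such coordinate. We have no control over these bijections, so cancellation between terms cannot be excluded by a choice of coefficients. Instead we take $t$ codewords and form $t$ sums of their symbols, arranged so that for every hyperplane the sums can be solved one unknown at a time.

Such an arrangement exists because no cocircuit contains another. We build it by induction, from one path of blocks for each cocircuit. A given cocircuit keeps its own path intact and cuts all the others. Applied to the circuits, the same construction gives the free coextension.

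\medskip
\noindent\textbf{Scope.}\quad
The argument also gives principal extensions on modular flats. It does not give principal extensions on arbitrary flats, and we do not settle that more general closure question. Section~\ref{sec:limits} shows where the method stops.

\medskip
\noindent\textbf{Paper organization.}\quad
Section~\ref{sec:prelim} fixes the operations and the language of codes. Section~\ref{sec:reduction} derives Theorem~\ref{thm:main} from a theorem on labelled arrays, which is proved in Sections~\ref{sec:tools} and~\ref{sec:construction}. Section~\ref{sec:limits} treats the limits of the construction, and Section~\ref{sec:apps} contains the applications.

\section{Preliminaries}\label{sec:prelim}

Matroid terminology follows Oxley~\cite{Oxley}. Throughout, $M=(E,r)$ is a finite matroid with closure operator $\cl$, and $p\notin E$. A \emph{clutter} on $E$ is a family of nonempty subsets of $E$, none of which contains another. The circuits of $M$ form a clutter, and so do the cocircuits, which are the complements of the hyperplanes.

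\begin{definition}
Let $F$ be a flat of $M$. The \emph{principal extension} $M+_Fp$ is the matroid on $E\cup\{p\}$ that restricts to $M$ and in which, for $A\subseteq E$, the set $A\cup\{p\}$ has rank $r(A)$ if $F\subseteq\cl(A)$ and rank $r(A)+1$ otherwise. The \emph{free extension} is $M+p=M+_Ep$, and the \emph{truncation} is $(M+p)/p$.
\end{definition}

\begin{definition}
The \emph{free coextension} $M\times p$ is the matroid on $E\cup\{p\}$ with rank function
\[
r'(A\cup\{p\})=r(A)+1,\qquad r'(A)=\min\{|A|,\,r(A)+1\}\qquad(A\subseteq E).
\]
The \emph{elongation} of $M$ is $(M\times p)\setminus p$.
\end{definition}

For a set $Q$ and $A\subseteq E$, let $\pi_A:Q^E\to Q^A$ be the coordinate projection.

\begin{definition}
Let $|Q|=q\ge2$. A code $C\subseteq Q^E$ \emph{represents $M$ over $Q$} if
\[
|\pi_A(C)|=q^{r(A)}\qquad(A\subseteq E).
\]
Codes that represent a matroid are called \emph{almost affine}.
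\end{definition}

It is standard that $M$ is $q$-entropic if and only if it is represented by a code over a $q$-element alphabet; the random variables are the coordinates of a uniformly chosen codeword~\cite{CCB,Matus99,SA}. We work with codes from now on. The next two lemmas are well known~\cite{SA}, and we include their short proofs.

\begin{lemma}[Local structure]\label{lem:local}
Let $C$ represent $M$ over $Q$, let $A\subseteq E$, and let $e\in E\setminus A$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $e\in\cl(A)$, then two codewords that agree on $A$ agree at $e$.
\item If $e\notin\cl(A)$, then $\pi_{A\cup\{e\}}(C)=\pi_A(C)\times Q$.
\item If $H$ is a hyperplane, then every nonempty fibre of $\pi_H$ in $C$ has $q$ words, and two distinct words in one fibre differ at every element of $E\setminus H$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the projection $\pi_{A\cup\{e\}}(C)\to\pi_A(C)$ is a surjection between sets of equal size. In (b), the left side is contained in the right side and has the same size. For (c), take any $e\in E\setminus H$. The set $H\cup\{e\}$ is spanning, so by (a) a word of the fibre is determined by its symbol at $e$. By (b), every symbol occurs.
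\end{proof}

\begin{lemma}[Minors]\label{lem:minor}
Every minor of a $q$-entropic matroid is $q$-entropic.
\end{lemma}

\begin{proof}
Let $C$ represent $M$. Deleting an element, or contracting a loop, amounts to projecting $C$. For a nonloop $e$ and a symbol $a$, let $C'=\{x\in C:x_e=a\}$. Start from $\{e\}$ and adjoin the elements of $A\subseteq E\setminus\{e\}$ one at a time. Parts (a) and (b) of Lemma~\ref{lem:local} give $|\pi_A(C')|=q^{r(A\cup\{e\})-1}$. So $C'$, with the coordinate $e$ removed, represents $M/e$.
\end{proof}

Suppose that $C_1,\ldots,C_t$ represent $M$ over $Q$. We regard an element $x=(x^1,\ldots,x^t)$ of $C_1\times\cdots\times C_t$ as a word over $Q^t$ whose symbol at $e$ is $(x^1_e,\ldots,x^t_e)$. This \emph{product code} represents $M$ over $Q^t$.

\section{Proof of the main theorem}\label{sec:reduction}

The following object records which symbols enter which sums.

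\begin{definition}\label{def:pattern}
A \emph{pattern of order $t$} over $E$ is a set $P\subseteq I\times K\times E$, where $I$ and $K$ are $t$-element sets of \emph{rows} and \emph{columns}. A triple $(i,k,e)\in P$ is an \emph{entry} with \emph{label} $e$. It is a \emph{$D$-entry} if $e\in D$. A cell may hold several entries.

A set $Z\subseteq K$ is a \emph{$D$-stopping set} if no row has exactly one $D$-entry in the columns of $Z$. The pattern \emph{resolves} $D$ if the empty set is its only $D$-stopping set.
\end{definition}

Stopping sets come from the analysis of iterative erasure decoding~\cite{DPTRU}. Our proof of Theorem~\ref{thm:main} relies on the following result, proved in Section~\ref{sec:construction}.

\begin{theorem}[Simultaneous resolution]\label{thm:pattern}
Let $\cD$ be a clutter on a finite set $E$. For every sufficiently large $t$, some pattern of order $t$ over $E$ resolves every member of $\cD$. If $|E|=n$ and $|\cD|=c\ge1$, then there is such a pattern of order at most $c!\,n^{c-1}$.
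\end{theorem}

Table~\ref{tab:operations} shows which clutter is used for each operation. In the next two propositions we identify $Q$ with the cyclic group of order $q$, and we take $I=K=\{1,\ldots,t\}$. The codes need not respect the group structure in any way.

\begin{table}[ht]
\centering
\caption{The operations and the clutters that realize them.}
\label{tab:operations}
\small
\begin{tabular}{@{}lll@{}}
\hline
Operation & Clutter & Construction\\
\hline
Free extension & cocircuits of $M$ & Proposition~\ref{prop:extension}\\
Truncation & cocircuits of $M$ & extend, then contract $p$\\
Extension on a modular flat $F$ & cocircuits of $M|F$ & Proposition~\ref{prop:extension}\\
Free coextension & circuits of $M$ & Proposition~\ref{prop:coextension}\\
Elongation & circuits of $M$ & coextend, then delete $p$\\
\hline
\end{tabular}
\end{table}

We treat extensions in slightly greater generality than Theorem~\ref{thm:main} requires. Consider the following condition on a flat $F$:
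\begin{equation}\label{eq:flat}
r(H\cap F)=r(F)-1\quad\text{for every hyperplane $H$ with }F\not\subseteq H.
\end{equation}
It holds for $F=E$ and, more generally, for every modular flat.

\begin{proposition}[Extension]\label{prop:extension}
Let $F$ be a flat satisfying \eqref{eq:flat}, and let $P$ be a pattern of order $t$ over $F$ that resolves every cocircuit of $M|F$. Let $C_1,\ldots,C_t$ represent $M$ over $Q$, and put $C=C_1\times\cdots\times C_t$. Define $f:C\to Q^t$ by
\begin{equation}\label{eq:f}
f(x)_i=\sum_{(k,e):\,(i,k,e)\in P}x^k_e .
\end{equation}
Then $\widehat C=\{(x,f(x)):x\in C\}$ represents $M+_Fp$ over $Q^t$.
\end{proposition}

\begin{proof}
Projections that omit $p$ are projections of $C$, so they have the required sizes. Let $A\subseteq E$. If $F\subseteq\cl(A)$, then $\pi_A(x)$ determines $\pi_F(x)$ and hence $f(x)$. Therefore $|\pi_{A\cup\{p\}}(\widehat C)|=q^{t\,r(A)}$.

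Now suppose that $F\not\subseteq\cl(A)$. A flat is the intersection of the hyperplanes containing it, so there is a hyperplane $H\supseteq A$ with $F\not\subseteq H$. By \eqref{eq:flat}, the set $D=F\setminus H$ is a cocircuit of $M|F$. Let $\Lambda$ be a nonempty fibre of $\pi_H$ in $C$. It has $q^t$ words by Lemma~\ref{lem:local}(c).

Take distinct $x,y\in\Lambda$ and put $Z=\{k:x^k\ne y^k\}$. Applying Lemma~\ref{lem:local}(c) to each $C_k$ shows that, for $e\in F$,
\[
x^k_e\ne y^k_e\quad\Longleftrightarrow\quad k\in Z\text{ and }e\in D.
\]
Since $Z$ is nonempty and $P$ resolves $D$, some row $i$ has exactly one $D$-entry in the columns of $Z$. The sums $f(x)_i$ and $f(y)_i$ then differ in exactly one term, so they are different. Thus $f$ is injective on $\Lambda$, and it maps $\Lambda$ onto $Q^t$.

As $A\subseteq H$, every word of $\pi_A(C)$ occurs together with every value of $f$. Hence $|\pi_{A\cup\{p\}}(\widehat C)|=q^{t(r(A)+1)}$.
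\end{proof}

For the coextension, the factors of the product are indexed by rows, and the columns carry a new independent variable.

\begin{proposition}[Coextension]\label{prop:coextension}
Let $P$ be a pattern of order $t$ over $E$ that resolves every circuit of $M$. Let $C_1,\ldots,C_t$ represent $M$ over $Q$, and put $C=C_1\times\cdots\times C_t$. For $u\in Q^t$, define $\sigma(u)\in(Q^t)^E$ by
\[
\sigma(u)^i_e=\sum_{k:\,(i,k,e)\in P}u_k .
\]
Then $\widetilde C=\{(x+\sigma(u),u):x\in C,\ u\in Q^t\}$ represents $M\times p$ over $Q^t$.
\end{proposition}

\begin{proof}
Let $A\subseteq E$. For each value of $u$, the words on $A$ form a translate of $\pi_A(C)$. Hence $|\pi_{A\cup\{p\}}(\widetilde C)|=q^{t(r(A)+1)}$. If $A$ is independent, then $\pi_A(C)=(Q^t)^A$, and so $|\pi_A(\widetilde C)|=q^{t|A|}$.

It remains to consider a set $A$ containing a circuit $D$. It suffices to show that the symbols on $D$ determine $u$, because $\pi_A(\widetilde C)$ then has the same size as $\pi_{A\cup\{p\}}(\widetilde C)$.

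Assume that $x+\sigma(u)$ and $y+\sigma(v)$ agree on $D$, where $x,y\in C$ and $u\ne v$. Put $Z=\{k:u_k\ne v_k\}$. Some row $i$ has exactly one $D$-entry in the columns of $Z$; let it be $(i,k,e)$. Then
\[
\sigma(u)^i_g=\sigma(v)^i_g\quad(g\in D\setminus\{e\}),
\qquad
\sigma(u)^i_e-\sigma(v)^i_e=u_k-v_k\ne0.
\]
So the codewords $x^i,y^i\in C_i$ agree on $D\setminus\{e\}$ and differ at $e$. Since $e\in\cl(D\setminus\{e\})$, this contradicts Lemma~\ref{lem:local}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:pattern} to the cocircuits of $M$ and to the circuits of $M$, and choose $t_0$ large enough for both. This choice depends only on $M$. Let $t\ge t_0$, and take $C_1=\cdots=C_t$ to be a code representing $M$ over a $q$-element alphabet. Proposition~\ref{prop:extension} with $F=E$ represents $M+p$, and Proposition~\ref{prop:coextension} represents $M\times p$, both over an alphabet of size $q^t$. The truncation and the elongation are minors of these matroids, so Lemma~\ref{lem:minor} applies.
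\end{proof}

In the same way, $M+_Fp$ is entropic whenever $M$ is entropic and $F$ satisfies \eqref{eq:flat}.

\begin{example}\label{ex:latin}
Let $M=U_{2,3}$ with ground set $\{a,b,c\}$, so that a representing code is a Latin square. The pattern
\[
\begin{pmatrix}a&b\\ b&c\end{pmatrix}
\]
resolves each of $\{a,b\}$, $\{a,c\}$, and $\{b,c\}$, since deleting the third label leaves a matrix that is triangular up to the order of rows and columns. Thus $(x^1_a+x^2_b,\ x^1_b+x^2_c)$ is an orthogonal mate of the direct product of any two Latin squares of the same order.
\end{example}

\section{Preliminary lemmas}\label{sec:tools}

Call a positive integer $t$ \emph{admissible} for a clutter $\cD$ if some pattern of order $t$ resolves every member of $\cD$. For $e\in E$, let $\Delta_s(e)$ be the pattern of order $s$ that has one entry with label $e$ in each diagonal cell and no other entries. It resolves every set containing $e$.

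\begin{lemma}[Clearing a block]\label{lem:clear}
Let $Z$ be a $D$-stopping set of a pattern $P$. Let $I'$ be a set of rows and $K'$ a set of columns of the same size. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item the entries of $P$ in $I'\times K'$ form a pattern that resolves $D$, and
\item no row of $I'$ has a $D$-entry in a column of $Z\setminus K'$.
\end{enumerate}
Then $Z\cap K'=\varnothing$.
\end{lemma}

\begin{proof}
By (ii), a row of $I'$ has the same $D$-entries in $Z\cap K'$ as in $Z$. So $Z\cap K'$ is a $D$-stopping set of the smaller pattern, and it is empty by (i).
\end{proof}

\begin{lemma}[Sums of orders]\label{lem:sum}
If $s$ and $t$ are admissible for $\cD$, then so is $s+t$. Consequently, if the admissible integers have greatest common divisor $1$, then every sufficiently large integer is admissible.
\end{lemma}

\begin{proof}
Place the two patterns as the diagonal blocks of a pattern of order $s+t$, with no other entries. For $D\in\cD$, Lemma~\ref{lem:clear} shows that a $D$-stopping set avoids both column blocks. The second assertion is the usual fact that an additively closed set of positive integers with greatest common divisor $1$ is cofinite.
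\end{proof}

\section{Construction of the patterns}\label{sec:construction}

The inductive step joins one row block to one column block by internally disjoint paths, one for each member of the clutter. Paths of this kind are familiar from Valiant's expression of formulas as determinants~\cite{Valiant}. There the internal vertices carry the constant $1$. A pattern has no constants, since each label belongs to some sets and not to others. On the path assigned to $D$, we use in their place a smaller pattern that resolves all members except possibly $D$. When $D$ itself is tested, these smaller patterns will not be needed.

\begin{lemma}[Inductive step]\label{lem:step}
Let $\cD$ be a clutter with $c\ge2$ members on an $n$-element set $E$. Suppose that $s$ is admissible for $\cD\setminus\{D\}$ for every $D\in\cD$. Then
\[
s\bigl(1+c(\ell-1)\bigr)
\]
is admissible for $\cD$ for every integer $\ell\ge n$.
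\end{lemma}

\begin{proof}
Since $c\ge2$, we have $\ell\ge n\ge2$. For each $D\in\cD$, fix a pattern $P_D$ of order $s$ that resolves every member of $\cD\setminus\{D\}$. Also fix a list
\[
e_{D,0},\ e_{D,1},\ \ldots,\ e_{D,\ell-1}
\]
of elements of $D$ in which every element of $D$ occurs at least once.

Take pairwise disjoint row blocks $I_*$ and $I_{D,j}$, and pairwise disjoint column blocks $K_*$ and $K_{D,j}$, where $D\in\cD$ and $1\le j\le\ell-1$. Every block has size $s$. For all $D\in\cD$, put
\[
I_{D,0}=I_*,\qquad K_{D,\ell}=K_*.
\]
Define a pattern $P$ by placing, for each $D\in\cD$,
\begin{align}
\Delta_s(e_{D,j})&\quad\text{in }I_{D,j}\times K_{D,j+1}&&(0\le j\le\ell-1),\label{eq:link}\\
P_D&\quad\text{in }I_{D,j}\times K_{D,j}&&(1\le j\le\ell-1).\label{eq:inner}
\end{align}
There are no other entries, and the order of $P$ is as stated. For $1\le j\le\ell-1$, the rows of $I_{D,j}$ have entries only in $K_{D,j}$ and $K_{D,j+1}$. The rows of $I_*$ have entries only in the blocks $K_{D,1}$.

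Fix $D\in\cD$ and a $D$-stopping set $Z$ of $P$. We show that $Z$ is empty. We shall use the following observation. If $D'\in\cD\setminus\{D\}$ and $1\le j\le\ell-1$, then
\begin{equation}\label{eq:descend}
\bigl(e_{D',j}\notin D\ \text{ or }\ Z\cap K_{D',j+1}=\varnothing\bigr)
\quad\Longrightarrow\quad
Z\cap K_{D',j}=\varnothing.
\end{equation}
This is Lemma~\ref{lem:clear} for the block $I_{D',j}\times K_{D',j}$. Condition (i) holds because $P_{D'}$ resolves $D$, and either hypothesis in \eqref{eq:descend} gives condition (ii).

\smallskip
\noindent\emph{Step 1: the other paths do not affect $I_*$.}
Let $D'\in\cD\setminus\{D\}$. Since $\cD$ is a clutter, $D'\not\subseteq D$, so there is an index $h$ with $e_{D',h}\notin D$. If $h=0$, then the block $I_*\times K_{D',1}$ has no $D$-entries. If $h\ge1$, then \eqref{eq:descend}, applied for $j=h,h-1,\ldots,1$, gives $Z\cap K_{D',1}=\varnothing$. In both cases, no row of $I_*$ has a $D$-entry in a column of $Z\cap K_{D',1}$.

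\smallskip
\noindent\emph{Step 2: $Z$ avoids the path of $D$.}
All the labels $e_{D,j}$ lie in $D$, so each block \eqref{eq:link} on this path resolves $D$. By Step~1, Lemma~\ref{lem:clear} applies to $I_*\times K_{D,1}$ and gives $Z\cap K_{D,1}=\varnothing$.

Suppose that $Z\cap K_{D,j}=\varnothing$, where $1\le j\le\ell-1$. The entries \eqref{eq:inner} in the rows of $I_{D,j}$ then lie outside the columns of $Z$. Lemma~\ref{lem:clear}, applied to $I_{D,j}\times K_{D,j+1}$, gives $Z\cap K_{D,j+1}=\varnothing$. By induction, $Z$ avoids $K_{D,1},\ldots,K_{D,\ell}$. In particular, it avoids $K_*$.

\smallskip
\noindent\emph{Step 3: $Z$ avoids the other paths.}
Let $D'\in\cD\setminus\{D\}$. By Step~2, $Z$ avoids $K_{D',\ell}=K_*$. Applying \eqref{eq:descend} for $j=\ell-1,\ldots,1$ shows that $Z$ avoids every $K_{D',j}$.

\smallskip
Thus $Z=\varnothing$, and $P$ resolves $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
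We use induction on $c=|\cD|$. For $c=0$ the empty pattern of any order suffices. If $\cD=\{D\}$, then $\Delta_t(e)$ with $e\in D$ works for every $t\ge1$.

Let $c\ge2$. By induction there is an integer $s$ such that both $s$ and $s+1$ are admissible for all the clutters $\cD\setminus\{D\}$. Put $m=1+c(n-1)$ and $m'=m+c$. Lemma~\ref{lem:step} with $\ell=n$ and $\ell=n+1$ shows that
\[
sm,\qquad (s+1)m,\qquad sm',\qquad (s+1)m'
\]
are admissible for $\cD$. A common divisor of these four numbers divides both $m$ and $m'$, and $\gcd(m,m')=\gcd(m,c)=1$. By Lemma~\ref{lem:sum}, every sufficiently large integer is admissible.

For the explicit bound, the same induction with $\ell=n$ shows that
\[
\prod_{j=2}^{c}\bigl(1+j(n-1)\bigr)
\]
is admissible for every clutter on $E$ with $c\ge1$ members. Each factor is at most $jn$, so the product is at most $c!\,n^{c-1}$.
\end{proof}

\section{Limits of the construction}\label{sec:limits}

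The exponent in Proposition~\ref{prop:extension} must depend on the matroid, even if the new coordinate is allowed to be an arbitrary function.

\begin{proposition}
Let $C$ be the binary simplex code representing $\operatorname{PG}(d-1,2)$. If a coordinate can be added to $C^t$ so as to represent the free extension, then $t\ge d$.
\end{proposition}

\begin{proof}
The zero set of a nonzero word of $C$ is a hyperplane. Hence any two of the $2^d$ words $(x,0,\ldots,0)$, with $x\in C$, agree on a hyperplane. A hyperplane together with $p$ spans the free extension, so these words have distinct symbols at $p$. Therefore $2^t\ge2^d$.
\end{proof}

For a principal extension on an arbitrary flat $F$, the proof of Proposition~\ref{prop:extension} would need a pattern resolving all the nonempty sets $F\setminus H$, where $H$ is a hyperplane. These sets need not form a clutter. For a two-point line $F=\{e,g\}$ of $U_{3,4}$, they are $\{e\}$, $\{g\}$, and $\{e,g\}$.

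\begin{proposition}
For distinct $e$ and $g$, no pattern resolves all three of $\{e\}$, $\{g\}$, and $\{e,g\}$.
\end{proposition}

\begin{proof}
Suppose that a pattern of order $t$ resolves $D$. Begin with $Z=K$. Choose a row with exactly one $D$-entry in $Z$, remove the column of that entry from $Z$, and repeat. A chosen row has no $D$-entry in the remaining columns, so it is never chosen again. After $t$ steps every row has been chosen, and hence every row has a $D$-entry.

So if a pattern resolves $\{e\}$ and $\{g\}$, then each row has at least two $\{e,g\}$-entries. The set of all columns is then an $\{e,g\}$-stopping set.
\end{proof}

This obstruction concerns the method only. It does not show that some principal extension of an entropic matroid fails to be entropic.

\section{Secret sharing, Latin hypercubes, and connectivity}\label{sec:apps}

An \emph{access structure} on $E$ is an upward-closed family of nonempty subsets of $E$, called the qualified sets. It is \emph{ideal} if, for some $q\ge2$, there are a uniform secret and shares $(X_e)_{e\in E}$, all on a $q$-element alphabet, such that the shares of a qualified set determine the secret and the shares of any other set are independent of it.

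We use two classical results. Suppose that every participant lies in a minimal qualified set. By the Brickell--Davenport theorem, if the access structure is ideal, then there is a connected entropic matroid on $E\cup\{p\}$ whose circuits through $p$ are exactly the sets $A\cup\{p\}$ with $A$ minimal qualified~\cite{BD}; see also~\cite{MP}. By Lehman's theorem, a connected matroid is determined by its circuits through any one element~\cite[Section~4.3]{Oxley}.

\begin{corollary}\label{cor:sss}
Let $M$ be a matroid on a nonempty set.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $M$ has no loops, then $M$ is entropic if and only if its spanning sets form an ideal access structure.
\item If $M$ has no coloops, then $M$ is entropic if and only if its dependent sets form an ideal access structure.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $N=M+p$ in case (a), and let $N=M\times p$ in case (b). The circuits of $N$ through $p$ are the sets $A\cup\{p\}$, where $A$ is a basis of $M$ in case (a) and a circuit of $M$ in case (b). Every element of $E$ lies in such a set, so $N$ is connected.

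If $M$ is entropic, then so is $N$ by Theorem~\ref{thm:main}. Taking the coordinate $p$ as the secret gives the required scheme. Conversely, if the access structure is ideal, then the two results above show that $N$ is entropic. Its minor $M$ is entropic by Lemma~\ref{lem:minor}.
\end{proof}

An \emph{$(n,d)$ MDS code} is a code representing $U_{d,n}$. A $d$-dimensional Latin hypercube is a $(d+1,d)$ MDS code, and lengthening it by $k$ coordinates amounts to finding $k$ mates that are mutually orthogonal in the strong sense. A \emph{transversal} of a Latin hypercube of order $q$ is a set of $q$ codewords, any two of which differ in every coordinate.

\begin{corollary}\label{cor:mds}
For all positive integers $d\le n$ and $k$ there is an integer $t_1$ such that the product of any $t\ge t_1$ MDS codes with parameters $(n,d)$ over a common alphabet can be lengthened to an $(n+k,d)$ MDS code. In particular, there is a threshold depending only on $d$ beyond which every direct power of every $d$-dimensional Latin hypercube can be partitioned into transversals.
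\end{corollary}

\begin{proof}
Let $T$ be the set of exponents $t$ for which the first assertion holds. The free extension of $U_{d,m}$ is $U_{d,m+1}$. If $s$ is large, we may therefore group $s^k$ factors into blocks of $s$, apply Proposition~\ref{prop:extension} to each block, and repeat the process $k$ times in all. Thus $s^k\in T$ for all large $s$. Products of MDS codes are MDS codes, so $T$ is closed under addition. Hence $T$ is cofinite.

For the second assertion, the case $d=1$ is trivial. For $d\ge2$, take $n=d+1$ and $k=d-1$, and fix the symbols in the new coordinates. Each choice leaves $q^t$ words. Any $d$ coordinates determine a word, so these words differ pairwise in all the original coordinates.
\end{proof}

Finally, no connectivity assumption can make entropic matroids satisfy a minor-closed property that fails for the class as a whole.

\begin{corollary}\label{cor:connected}
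For every $k\ge1$, every entropic matroid is a minor of a $(k+1)$-connected entropic matroid.
\end{corollary}

\begin{proof}
Starting from $M$, perform $k$ free coextensions and then $k$ free extensions. Let $Y$ be the set of elements added by the extensions. The resulting matroid $N$ is entropic and has $M$ as a minor. It has $|E|+2k$ elements, its rank is $R=r(E)+k$, and
\[
r_N(A)=\min\bigl\{R,\ |A|,\ r(A\cap E)+k+|A\cap Y|\bigr\}.
\]
Let $(A,B)$ be a partition of its ground set, and put $\lambda=r_N(A)+r_N(B)-R$.

If $r_N(B)=R$, then $\lambda=r_N(A)\ge\min\{|A|,k\}$, and the case $r_N(A)=R$ is symmetric. If $r_N(A)=|A|$ and $r_N(B)=|B|$, then $\lambda=|E|-r(E)+k\ge k$. In the remaining case one side, say $B$, attains the third term of the minimum, and the other side attains the second or third term. Then $r_N(A)\ge r(A\cap E)+|A\cap Y|$, so
\[
\lambda\ge r(A\cap E)+r(B\cap E)-r(E)+|Y|\ge k.
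\]
In all cases $\lambda\ge\min\{|A|,|B|,k\}$, which means that $N$ is $(k+1)$-connected.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} shows that Cartesian powers do for almost-affine codes what field extensions do for linear codes: they make room for an element in general position. The new coordinate is given by explicit sums that depend only on the matroid, and the resulting representation is exact. Whether entropic matroids are closed under principal extension on arbitrary flats remains open. A positive answer would bring the entropic class within the scope of Mat\'u\v{s}'s construction of excluded minors~\cite{Matus18}.

\end{document}
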